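\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\title{Short proofs of the no-dimension theorems of\\
Carath\'eodory, Helly, and Tverberg}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the three no-dimension theorems of Adiprasito,
B\'ar\'any, Mustafa, and Terpai, and of their coloured forms. Each proof
consists of a simple choice and the expansion of a square. The main new idea is
in the Tverberg theorem: the parts pick points in turn, and each compares itself
only with the part that picks last. This needs no random partition, optimal
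matching or smallest enclosing ball, and it lowers the original constant
$2+\sqrt2$ to $\sqrt2$. The same rule works in uniformly smooth spaces, where it
gives a greedy proof asked for by Ivanov.
\end{abstract}

\section{Introduction}

The classical theorems of Carath\'eodory, Helly, and Tverberg all involve the
number $d+1$, and they fail when it is replaced by a smaller one. Adiprasito,
B\'ar\'any, Mustafa, and Terpai~\cite{ABMT} showed that each of them survives in
an approximate form whose error does not depend on the dimension. This note is
about the proofs of their three theorems. We write $B(b,\rho)$ for the closed
Euclidean ball with centre $b$ and radius $\rho$, $o$ for the origin, $c(P)$ for
the centroid of $P$, and $d(x,K)$ for the distance from $x$ to $K$.

The first theorem says that a point of a convex hull is close to the convex hull
of a few of the given points.

\begin{theorem}\label{th:car}
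Suppose $P\subset\R^d$ has $n\ge2$ points, $a\in\conv P$ and $r\in[n]$. Then some
$r$-element set $Q\subset P$ satisfies
\[
d(a,\conv Q)<\frac{\diam P}{\sqrt{2r}}.
\]
\end{theorem}

In the second, small subfamilies intersect within a fixed ball, and the
conclusion is that the whole family nearly intersects.

\begin{theorem}\label{th:helly}
Suppose $2\le k\le n$, and any $k$ of the convex sets $K_1,\dots,K_n\subset\R^d$
have a common point in $B(b,1)$. Then some $q\in\R^d$ satisfies
\[
d(q,K_i)<\frac1{\sqrt k}\qquad\mbox{for all } i\in[n].
\]
\end{theorem}

We have left out $n=1$ in Theorem~\ref{th:car} and $k=1$ in
Theorem~\ref{th:helly}. In these cases the weak inequality is trivial and the
strict one is false. (For $k=1$ take the sets $\{-1\}$ and $\{1\}$ on the line.)

The third theorem is about partitions. It is proved in~\cite{ABMT} with
$2+\sqrt2$ in place of $\sqrt2$.

\begin{theorem}\label{th:tv}
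Suppose $P\subset\R^d$ has $n$ points and $2\le k\le n$. Then $P$ can be split
into parts $P_1,\dots,P_k$ so that, for some $q\in\R^d$,
\[
d(q,\conv P_i)\le\sqrt2\cdot\sqrt{\frac kn}\,\diam P\qquad\mbox{for all } i\in[k].
\]
\end{theorem}

Our aim is to prove these theorems, with their coloured versions, as directly as
we can. For the first we take the shortest sum and exchange one summand. For the
second we walk from set to set. For the third we let the parts pick their points
in turn. The only geometric fact used is that the nearest point of a closed
convex set sees the given point and any point of the set at an angle of at least
$\pi/2$.

\section{Carath\'eodory's theorem with colours}

A \emph{transversal} of a system of sets, or of families, is a choice of one
member from each. The coloured form of Theorem~\ref{th:car} is
\cite[Theorem~2.1]{ABMT}.

\begin{theorem}\label{th:colcar}
Let $P_1,\dots,P_r\subset\R^d$ have diameter at most $D$, where $D>0$, and let
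$a\in\conv P_j$ for every $j$. Then some transversal $x_1,\dots,x_r$ satisfies
\[
\left|\frac{x_1+\dots+x_r}{r}-a\right|<\frac D{\sqrt{2r}}.
\]
\end{theorem}

To get Theorem~\ref{th:car}, set every $P_j$ equal to $P$, and let $Q$ be any
$r$-element subset of $P$ containing $x_1,\dots,x_r$.

\section{Helly's theorem with colours}

The general coloured statement, \cite[Theorem~4.1]{ABMT}, counts transversals.
We state it for closed sets, since taking closures does not change the distance
from a point to a set.

\begin{theorem}\label{th:colhelly}
Let $\F_1,\dots,\F_k$ be finite families of non-empty closed convex sets in
$\R^d$, let $\rho_1,\dots,\rho_k>0$, and put $\rho=\sqrt{\rho_1^2+\dots+\rho_k^2}$.
Suppose that, for each $j$, every point of $\R^d$ is farther than $\rho_j$ from
at least $m_j$ members of $\F_j$. Then, for every $b\in\R^d$, at least
$m_1\cdots m_k$ transversals have no common point in $B(b,\rho)$.
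\end{theorem}

With $m_j=1$ and $\rho_j=1/\sqrt k$ this is the colourful Helly theorem without
dimension: if every transversal has a common point in $B(b,1)$, then some point
is within $1/\sqrt k$ of all members of one family.

The strict inequality of Theorem~\ref{th:helly} comes in~\cite{ABMT} from the
following optimal estimate, which is Theorem~5.1 there. We do not need it for
Theorem~\ref{th:helly}, but we give it a short proof as well.

\begin{theorem}\label{th:sharp}
In Theorem~\ref{th:helly} the point $q$ can be chosen so that
\[
d(q,K_i)\le\sqrt{\frac{n-k}{k(n-1)}}\qquad\mbox{for all } i\in[n].
\]
\end{theorem}

\section{Tverberg's theorem with colours}

The next result contains \cite[Theorem~6.1]{ABMT}, where the bound is
$(1+\sqrt2)\diam P/\sqrt r$ and $P$ is the union of the colour classes.

\begin{theorem}\label{th:coltv}
Let $C_1,\dots,C_r\subset\R^d$ be disjoint $k$-element sets, each of diameter at
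most $D$. Their union can be split into transversals $P_1,\dots,P_k$ so that the
point $q=c(P_k)$ satisfies
\[
d(q,\conv P_i)\le|c(P_i)-q|\le\frac D{\sqrt r}\qquad\mbox{for all } i\in[k].
\]
\end{theorem}

To get Theorem~\ref{th:tv}, put $r=\lfloor n/k\rfloor$ and apply this to any $r$
disjoint $k$-element subsets of $P$. The unused points may be added to any part.
Since $n<k(r+1)\le2kr$, we have $1/\sqrt r<\sqrt{2k/n}$.

The construction is not tied to the Euclidean norm. The modulus of smoothness of
a normed space $X$ is the non-decreasing function
\[
\varrho(t)=\sup\left\{\frac{\|x+ty\|+\|x-ty\|}2-1:\ \|x\|=\|y\|=1\right\},
\qquad t\ge0.
\]

\begin{theorem}\label{th:smooth}
If $\tau>0$ and $\varrho(\tau)\le1/r$, then Theorem~\ref{th:coltv} holds in $X$
with $3e^2D/(r\tau)$ in place of $D/\sqrt r$, and the partition is found greedily.
\end{theorem}

Ivanov~\cite[Section~3]{IvDim} asks for a greedy proof of such a bound with
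$\tau=\varrho^{-1}(1/r)$.

\section{Earlier and related results}

Theorem~\ref{th:colcar} goes back to Starr~\cite{Starr}, Cassels~\cite{Cas}, and
Maurey~\cite{Pis}. The usual proof picks independent random points, adds their
variances, and bounds each variance in terms of the diameter. Greedy proofs are
also known, see~\cite{IvCar}. Our proof gets the constant $1/\sqrt2$ from a single
exchange, with no second moment computation. The idea of exchanging one point of
an extremal transversal is B\'ar\'any's~\cite{Bar}. The usual proof is already
short, so the saving here is small, and our computation may well be folklore.

Theorem~\ref{th:colhelly} is proved in~\cite{ABMT} by induction, using nearest
points of larger and larger intersections. Ivanov extended this approach to
uniformly convex spaces~\cite{IvHel}, and later gave a proof by duality and
Maurey's lemma~\cite{IvDual}. Our argument is a close relative of the first one,
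but it projects onto one set at a time. Inequality~\eqref{eq:walk} below is the
classical Fej\'er monotonicity of the relaxation method~\cite{Agm,MS}. The larger
saving is in the strict inequality of Theorem~\ref{th:helly}. It follows here from
the same walk, while in~\cite{ABMT} it rests on an inductively proved inequality
about the inradius and the faces of a simplex. Our proof of
Theorem~\ref{th:sharp} uses duality, as in~\cite{IvDual}, and drops one vertex of
a simplex at a time, in the spirit of B\'ar\'any and F\"uredi~\cite{BF}.

There are several proofs of the Tverberg theorem; see the survey~\cite{Pol}. The
original one halves the colour classes repeatedly, using an averaging lemma, and
adds up the errors along a binary tree. Choudhary and Mulzer~\cite{CM} use
Sarkaria's tensors and lose a factor of order $\sqrt k$. Har-Peled and
Robson~\cite{HR} treat the uncoloured case by repairing a random partition, and
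also by halving.

The closest proof to ours, and the simplest earlier one we know, is that of
Barabanshchikova, Ivanov, and Polyanskii~\cite{BIP}. They add one colour at a
time, by a matching that maximizes a sum of squared distances. An exchange
argument then gives an obtuse angle for \emph{every pair} of parts. A formula of
Alexander for the circumradius and Jung's theorem finish the proof, and yield the
optimal constant $\sqrt{(k-1)/(2k)}$ in Theorem~\ref{th:coltv}. We do not reach
that constant. We share with them the order of the construction and the use of
obtuse angles. What is new is that \emph{one} part can serve as the reference for
all the others, and that the required angles are automatically obtuse if this part
picks last. So the optimal matching and the exchange argument are not needed, and
neither is the search for a centre. Picking in turn is familiar from fair division
as the round-robin procedure, and for $k=2$ our rule is the usual greedy choice of
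signs. The norm estimate in the proof of Theorem~\ref{th:smooth} follows
Ivanov~\cite{IvCar}.

The next three sections prove Theorems~\ref{th:colcar}, \ref{th:colhelly}
and~\ref{th:helly}, and~\ref{th:coltv}, and with them everything stated in the
introduction. The last two sections prove the supplements,
Theorems~\ref{th:smooth} and~\ref{th:sharp}.

\section{Proof of Theorem~\ref{th:colcar}}

Assume $a=o$. After discarding unused points, each $P_j$ is finite and $o$ is a
convex combination of its points with positive weights. Choose the transversal for
which $s=x_1+\dots+x_r$ is shortest. For $y\in P_j$ we have
$|s|^2\le|s-(x_j-y)|^2$, that is,
\[
2s\cdot(x_j-y)\le|x_j-y|^2\le D^2,
\]
and the last inequality is strict for $y=x_j$. Taking the convex combination over
$y$ gives $2s\cdot x_j<D^2$. Summing over $j$ gives $2|s|^2<rD^2$. \qed

\section{Proof of Theorems~\ref{th:colhelly} and~\ref{th:helly}}

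A \emph{step} from $p$ to a non-empty closed convex set $K$ is the move to the
point $p'$ of $K$ nearest to $p$. For $z\in K$ we have $(p-p')\cdot(z-p')\le0$, so
$|p-p'|^2\le|p-z|^2-|p'-z|^2$. Start at $q_0=b$ and step to any $k$ such sets in
succession, visiting $q_1,\dots,q_k$. If $z$ lies in all of these sets, then the
inequalities telescope to
\begin{equation}\label{eq:walk}
|q_0-q_1|^2+\dots+|q_{k-1}-q_k|^2\le|b-z|^2.
\end{equation}

\medskip\noindent
{\bf Proof} of Theorem~\ref{th:colhelly}. Let the $j$th step go to a member of
$\F_j$ farther than $\rho_j$ from $q_{j-1}$. There are at least $m_j$ choices,
whatever the earlier ones were, so we obtain at least $m_1\cdots m_k$ transversals.
By~\eqref{eq:walk}, a common point $z$ of any of them has $|b-z|>\rho$. \qed

\medskip\noindent
{\bf Proof} of Theorem~\ref{th:helly}. We may assume that the sets are closed. Put
$\delta=1/\sqrt k$ and suppose the theorem fails. Then a step of length at least
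$\delta$ is available from every point. But $k$ steps from $b$ use at most $k$
sets, so by~\eqref{eq:walk} their squared lengths add up to at most $1=k\delta^2$.
Hence no step longer than $\delta$ is available from $b$. As $k\ge2$, none is
available after a first step of length $\delta$ either.

Let $p_i$ be the point of $K_i$ nearest to $b$ if $d(b,K_i)=\delta$, and let
$p_i=b$ otherwise. Then $p_i$ is within $\delta$ of all the sets, and closer than
$\delta$ to $K_i$. The distance to a convex set is a convex function, so
$(p_1+\dots+p_n)/n$ is closer than $\delta$ to every set, a contradiction. \qed

\section{Proof of Theorem~\ref{th:coltv}}\label{sec:tv}

Start with empty parts and hand out the classes $C_1,\dots,C_r$, one in each round.
Let $s_i$ be the current sum of the points of $P_i$, and put $u_i=s_i-s_k$. In a
round, the parts $P_1,\dots,P_{k-1}$ pick in turn: $P_i$ takes a point $x_i$ that
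minimizes $u_i\cdot x$ among the points $x$ still left in the class. The part
$P_k$ gets the last point, $x_k$.

Since $x_k$ was available at every turn, $u_i\cdot(x_i-x_k)\le0$. The round
replaces $u_i$ by $u_i+(x_i-x_k)$, and
\[
|u_i+(x_i-x_k)|^2\le|u_i|^2+|x_i-x_k|^2\le|u_i|^2+D^2.
\]
After $r$ rounds $|u_i|^2\le rD^2$, so $|c(P_i)-c(P_k)|=|u_i|/r\le D/\sqrt r$. \qed

\medskip\noindent
{\bf Remark.} The construction takes $O(rk^2d)$ arithmetic operations, and each
class is handed out without looking at the later ones.

\section{Proof of Theorem~\ref{th:smooth}}

We may assume $D>0$. Proceed as in Section~\ref{sec:tv}, except that $P_i$ now
minimizes a linear functional $\phi_i$ of norm one with $\phi_i(u_i)=\|u_i\|$. Write
$u=u_i$ and $v=x_i-x_k$. As before $\phi_i(v)\le0$, so
$\|u-v\|\ge\phi_i(u-v)\ge\|u\|$. If $\|u\|\ge D/\tau$, the definition of $\varrho$
gives
\[
\|u+v\|\le2\|u\|\bigl(1+\varrho(\tau)\bigr)-\|u-v\|\le\left(1+\frac2r\right)\|u\|.
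\]
Otherwise $\|u+v\|\le(1+\tau)D/\tau$. By induction,
$\|u_i\|\le(1+2/r)^j(1+\tau)D/\tau$ after $j$ rounds. The triangle inequality shows
that $\varrho(\tau)\ge\tau-1$, so $\tau\le2$. Thus $\|u_i\|\le3e^2D/\tau$ at the
end, and we divide by $r$. \qed

\section{Proof of Theorem~\ref{th:sharp}}

Fix unit vectors $u_1,\dots,u_n$ and a linear function $L$ on $\R^n$. For a
probability vector $w\in\R^n$ and $2\le m\le n$ define
\[
y(w)=\sum w_iu_i,\qquad V(w)=\sum w_i|u_i-y(w)|^2=1-|y(w)|^2,\qquad
F_m=L+\frac m{m-1}V.
\]
Let $M_m$ be the maximum of $F_m$ over the probability vectors with at most $m$
non-zero entries.

\begin{lemma}\label{l:drop}
$M_{m-1}\ge M_m$ for $3\le m\le n$.
\end{lemma}

\noindent
{\bf Proof.} Let $w$ attain $M_m$. Since $F_{m-1}\ge F_m$, we may assume that $w$
has exactly $m$ positive entries, say $w_1,\dots,w_m$. Put $y=y(w)$,
$t_j=w_j|u_j-y|^2$ and $A=m(m-2)$. The function $g(x)=(1-x)/(1+Ax)$ is convex on
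$[0,1]$ and $g(1/m)=1/m$, so $\sum_1^m g(w_j)\ge1$. As $\sum_1^m t_j=V(w)$, some
$j\in[m]$ has $t_j\le g(w_j)V(w)$.

Obtain $w'$ from $w$ by replacing $w_j$ with $0$ and dividing by $1-w_j$, and put
$y'=y(w')$. Then $y'-y=w_j(y-u_j)/(1-w_j)$, so $|y'-y|^2=w_jt_j/(1-w_j)^2$. By the
choice of $j$,
\[
V(w')=\frac{V(w)-t_j}{1-w_j}-|y'-y|^2
=\frac{(1-w_j)V(w)-t_j}{(1-w_j)^2}\ge A|y'-y|^2 .
\]
On the simplex of probability vectors supported in $[m]$, the quadratic function
$F_m$ has a maximum at the relative interior point $w$. Its first-order term at $w$
therefore vanishes, and $F_m(w')=M_m-\frac m{m-1}|y'-y|^2$. Consequently
\[
M_{m-1}\ge F_{m-1}(w')=F_m(w')+\frac{V(w')}{(m-1)(m-2)}\ge M_m. \qed
\]

\medskip\noindent
{\bf Proof} of Theorem~\ref{th:sharp}. Assume $b=o$, and replace each $K_i$ by the
part of its closure in $B(o,1)$. Let $q$ minimize $\max_i d(q,K_i)$ and let $R$ be
the minimum; we may assume $R>0$. Call $i$ \emph{active} if $d(q,K_i)=R$. For
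active $i$ let $u_i$ be the unit vector pointing from $q$ to its nearest point in
$K_i$, and put $h_i=R+q\cdot u_i$. For the other $i$ take any unit vector $u_i$ and
put $h_i=-1$. In both cases $x\cdot u_i\ge h_i$ for all $x\in K_i$.

The origin is a convex combination $\sum\lambda_iu_i$ of the active $u_i$.
Otherwise some direction would make an acute angle with all of them, and a small
move of $q$ in that direction would decrease the maximum. Thus $V(\lambda)=1$ and
$\sum\lambda_ih_i=R$. Put $\gamma=k/(k-1)$ and $L(w)=2\gamma R\sum w_ih_i$. Then
\[
M_n\ge F_n(\lambda)=2\gamma R^2+\frac n{n-1}.
\]
If $w$ has at most $k$ non-zero entries, the corresponding sets share a point $z$
with $|z|\le1$. So $\sum w_ih_i\le z\cdot y(w)\le|y(w)|$, and
\[
F_k(w)\le\gamma\left(2R|y(w)|+1-|y(w)|^2\right)\le\gamma(1+R^2).
\]
Lemma~\ref{l:drop} gives $M_n\le M_k\le\gamma(1+R^2)$. Comparing the two bounds on
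$M_n$,
\[
R^2\le1-\frac n{\gamma(n-1)}=\frac{n-k}{k(n-1)}. \qed
\]

\end{document}
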